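# Separating the $H^0$ from the $A^0$ in Higgs Pair Production To Reconstruct GUT-Scale Boundary Conditions in the Minimal Supersymmetric Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that event counts in $e^+e^-$ or $\mu^+\mu^-\to H^0A^0$ separate the decays of the $H^0$ from those of the $A^0$, even when the two are degenerate and the efficiencies are unknown. In the minimal supersymmetric standard model, the resulting ratios give $M_1$, $M_2$, $\mu$ and $\tan\beta$ in closed form at tree level. GUT-scale boundary conditions then follow without a prior choice of scenario.

## I. Introduction and Results

When electroweak breaking in the minimal supersymmetric standard model (MSSM) is driven by evolution from the GUT scale $M_U$, the $H^0$, $A^0$ and $H^\pm$ are usually heavy and close in mass. A lepton collider above threshold produces them in pairs. Gunion and Kelly [1,2] proposed tagging one member of the pair and measuring ratios of branching fractions for the other. They showed at a benchmark point that these ratios tell six universal scenarios apart. Their method has three limitations. It measures only sums over the $H^0$ and $A^0$, which they took to be inseparable. It needs the efficiencies. Finally, it compares scenarios selected in advance.

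Later studies of pair production improved the determination of $\tan\beta$ [3] and of the masses [4], but for degenerate bosons they still measure sums or products of $H^0$ and $A^0$ branching fractions. The two couplings to charginos can be compared in an $s$-channel scan at a muon collider if the peaks are resolved, which Ref. [5] finds for $\tan\beta<8$ and $m_{A^0}\le400$ GeV. Overlapping peaks call for polarized muon beams [6]. Existing analytic reconstructions of the Lagrangian parameters start from sparticle masses and direct production rates [7].

Here we remove all three limitations, using neither beam polarization nor a resolved mass splitting. The starting point is that every pair contains exactly one $H^0$ and one $A^0$, so the two decays are anticorrelated. We borrow this idea from double tagging of neutral $D$ mesons [8].

We assume CP conservation and use the conventions of Ref. [9], with $\tan\beta>1$ and $-\pi/4<\alpha<0$. No unification of soft terms is assumed. Besides event counts, we use the following measured quantities:

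- $M$: the common $H^0$ and $A^0$ mass;
- $|m_i|$ and $m_c$: the neutralino and light chargino masses, where $m_i$ denotes a signed eigenvalue of the neutralino mass matrix;
- $k=-\tan\alpha\tan\beta$: the ratio of the $h^0\tau\tau$ and $h^0tt$ couplings, each normalized to its Standard Model value. In the decoupling limit $k=1$.

We proceed as follows.

- First, we extract an $H^0/A^0$ asymmetry for each class of decays from four event counts.
- Second, we compute this asymmetry for neutralino and chargino pairs.
- Third, we invert the result for $M_1$, $M_2$, $\mu$ and $\tan\beta$.
- Finally, we evolve to $M_U$ and find all universal boundary conditions that fit.

Sort the decays into observable classes $f$, with $b\equiv b\bar b$ as a reference class. Let $h_f$ and $a_f$ be the probabilities, including efficiencies, that an $H^0$ or $A^0$ decay is recorded in class $f$. Define

$$R_f=\frac{h_f/a_f}{h_b/a_b},\qquad D_f=\frac{R_f-1}{R_f+1}.\tag{1}$$

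Thus $D_b=0$, while $D_f=+1$ for a class fed only by the $H^0$ and $D_f=-1$ for one fed only by the $A^0$.

Let $n_{gf}$ be the expected number of signal events with tag $g$ opposite a decay of class $f$. An event with both decays in the same tag class counts twice. We assume that the efficiency is a product of one factor for each side; it is enough that this hold within a bin of the tag direction. We also assume that the tags are selected in a CP-symmetric way, as they are by charge-blind, mirror-symmetric cuts. We work in the pole approximation, in which slowly varying factors are evaluated at $M$. The ratio of the mass splitting to the widths is arbitrary.

**Result 1.** *For every tag $g$ and class $f$,*

$$O_{gf}\equiv\frac{n_{gf}\,n_{bb}}{n_{gb}\,n_{bf}}=1-D_gD_f.\tag{2}$$

*If one tag has $D_g\neq0$, all the asymmetries follow from*

$$D_g^2=1-O_{gg},\qquad D_f=\frac{1-O_{gf}}{D_g},\tag{3}$$

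*up to a common sign that exchanges the labels $H^0$ and $A^0$. Every function of the counts that is independent of the efficiencies is a function of the $O_{gf}$.*

*Derivation.* CP forbids $H^0$–$A^0$ mixing, and the $Z$ couples to $H^0\partial A^0-A^0\partial H^0$. The amplitude for decay products $X_1$, $X_2$ with total momenta $p_1$, $p_2$ is therefore proportional to

$$J\cdot(p_1-p_2)\Big[\Delta_H(p_1^2)\Delta_A(p_2^2)\,\mathcal A_H(X_1)\mathcal A_A(X_2)-(H\leftrightarrow A)\Big].\tag{4}$$

Here $J$ is the lepton current, the $\Delta$'s are propagators and the $\mathcal A$'s are decay amplitudes.

The interference between the two terms contains $\sum_{X_1}\epsilon_g(X_1)\mathcal A_H(X_1)\mathcal A_A^*(X_1)$, where $\epsilon_g$ is the tag efficiency. Since the parents are spinless, $\epsilon_g$ may be averaged over rotations in the rest frame of $p_1$. CP in that frame preserves the averaged $\epsilon_g$ and reverses the sign of $\mathcal A_H\mathcal A_A^*$. The sum therefore vanishes at every $p_1^2$, however much the resonances overlap.

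Integrating the two squared terms over $p_1^2$ and $p_2^2$ gives $n_{gf}=N(h_ga_f+a_gh_f)$ for $N$ produced pairs. Put $v_f=h_f/h_b+a_f/a_b$. Then $h_f/h_b=v_f(1+D_f)/2$ and $a_f/a_b=v_f(1-D_f)/2$, so

$$n_{gf}=u_g\,v_f\,(1-D_gD_f),\qquad u_g=\tfrac12Nh_ba_bv_g.\tag{5}$$

The factors $u_g$ and $v_f$ cancel in $O_{gf}$, which gives Eqs. (2) and (3). Conversely, $n_{gf}=O_{gf}n_{gb}n_{bf}/n_{bb}$. Two tables with the same $O_{gf}$ thus differ only by a rescaling of rows and columns, which is what a change of efficiencies produces. ∎

Suitable tags exist. The $h^0h^0$ mode, already listed as a tag in Ref. [2], has $D_g=+1$. The $Zh^0$ mode has $D_g=-1$, and $t\bar t$ has $R_g=k^2(1-4m_t^2/M^2)$ at tree level. At any $M$ one can also split $\tau^+\tau^-$ or $t\bar t$ according to the sign of $\cos\phi$, where $\phi$ is the angle between the decay planes. The $\cos\phi$ modulation is opposite for the two parents [10]. Only the sign of one $D_g$ has to come from theory.

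Once efficiencies are divided out, the $v_f$ are the ratios of Ref. [1]. They use the row $g=b$, which carries no information on $D_f$. One more row splits each of them into its two parts:

$$\frac{B(H^0\to f)}{B(H^0\to b\bar b)}=\frac{v_f(1+D_f)}2,\qquad \frac{B(A^0\to f)}{B(A^0\to b\bar b)}=\frac{v_f(1-D_f)}2.\tag{6}$$

Summing over an exhaustive set of classes then gives the absolute branching fractions of each boson.

The best precision is easily found when the $D_g$ are known and $f$ is not itself a tag. At fixed $n_{gb}+n_{gf}$, each row is binomial, with log-odds equal to $\ln(1-D_gD_f)$ plus an unknown constant common to all rows. The Fisher information on the log-odds is $\omega_g=(1/n_{gb}+1/n_{gf})^{-1}$, where $n_{bb}$ now counts distinct events. Eliminating the constant gives the Cramér–Rao bound for these two columns:

$$(\delta D_f)^{-2}=\sum_g\omega_g(z_g-\bar z)^2,\qquad z_g=\frac{D_g}{1-D_gD_f}.\tag{7}$$

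Here $\bar z$ is the $\omega$-weighted mean. Maximum likelihood attains this bound for large counts.

To compare $R_f$ with theory, we need each class to have the same efficiency for both parents. A spinless parent yields a fermion pair with helicities $++$ and $--$ equally often, and the $H^0$ and $A^0$ differ only in the sign of the interference between them. This interference drops out if one fermion is the stable $\tilde\chi^0_1$, or if the cuts are insensitive to the relative azimuth of the two decays. For a class fed by one two-body channel, the efficiencies, cascade branching fractions and total widths then all cancel. What remains is $\Gamma(H^0\to f)/\Gamma(A^0\to f)$ divided by the same ratio for $b\bar b$.

**Result 2.** *At tree level, for any neutralino pair and for $\tilde\chi_1^+\tilde\chi_1^-$,*

$$R_f=K_f\,\rho(P_f)^2,\qquad \rho(P)=\frac{\sin\beta}{\cos\alpha}\,\frac{\sin(\alpha+\beta)+P\cos(\beta-\alpha)}{1+P\sin2\beta}.\tag{8}$$

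*For $\tilde\chi^0_i\tilde\chi^0_j$,*

$$K_{ij}=\frac{M^2-(m_i+m_j)^2}{M^2-(m_i-m_j)^2},\qquad P_{ij}=\frac{(m_i+m_j)(m_im_j-\mu^2)}{\mu\,(m_i^2+m_j^2-2\mu^2)},\tag{9}$$

*so that $P_{ii}=m_i/\mu$. For the charginos,*

$$K_c=1-\frac{4m_c^2}{M^2},\qquad P_c=\frac{m_c^2}{M_2\mu-m_W^2\sin2\beta}.\tag{10}$$

No expansion in $m_Z/\mu$ is involved. The neutralino ratios depend on $M_1$ and $M_2$ only through the physical masses. The diagonal couplings are familiar from studies of dark matter scattering [11].

*Derivation.* Let $N_i$ be the real eigenvectors in the basis $(\tilde B,\tilde W,\tilde H_d,\tilde H_u)$, and put $\zeta_i=-s_WN_{i1}+c_WN_{i2}$. The two higgsino rows of the eigenvalue equation are

$$m_iN_{i3}+\mu N_{i4}=m_Z\zeta_i\cos\beta,\qquad \mu N_{i3}+m_iN_{i4}=-m_Z\zeta_i\sin\beta.$$

For $m_i^2\ne\mu^2$ they give

$$N_{i3}=m_Z\zeta_i\frac{m_i\cos\beta+\mu\sin\beta}{m_i^2-\mu^2},\qquad N_{i4}=-m_Z\zeta_i\frac{m_i\sin\beta+\mu\cos\beta}{m_i^2-\mu^2}.\tag{11}$$

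Up to a common constant, the pair couples to $H_d^{0*}$ and $H_u^{0*}$ with strengths $c_d=\zeta_iN_{j3}+\zeta_jN_{i3}$ and $c_u=-(\zeta_iN_{j4}+\zeta_jN_{i4})$. Both are proportional to $\zeta_i\zeta_j$, which cancels in their ratio:

$$\frac{c_u}{c_d}=\frac{P\sin\beta+\cos\beta}{P\cos\beta+\sin\beta},\qquad P=\frac{\sum_{l=i,j}m_l/(m_l^2-\mu^2)}{\sum_{l=i,j}\mu/(m_l^2-\mu^2)}=P_{ij}.\tag{12}$$

The chargino matrix has off-diagonal entries $x_u=\sqrt2m_W\sin\beta$ and $x_d=\sqrt2m_W\cos\beta$. Two rotations bring it to $\mathrm{diag}(m_c,m')$, where $m'$ carries the sign of the determinant. Hence

$$m_c^2+m'^2=M_2^2+\mu^2+x_u^2+x_d^2,\qquad m_cm'=M_2\mu-x_ux_d.$$

The diagonal couplings are proportional to $\partial m_c/\partial x_u$ and $\partial m_c/\partial x_d$. Differentiating the two relations gives

$$(m_c^2-m'^2)\,dm_c=(m_cx_u+m'x_d)\,dx_u+(m_cx_d+m'x_u)\,dx_d.\tag{13}$$

The ratio $c_u/c_d$ therefore has the same form as in Eq. (12), with $P=m_c/m'=P_c$.

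The scalar coupling of the $H^0$ is $c_d\cos\alpha+c_u\sin\alpha$. The pseudoscalar coupling of the $A^0$ is $c_d\sin\beta+c_u\cos\beta$. Apart from common factors, the widths are these couplings squared times $M^2-(m_i+m_j)^2$ and $M^2-(m_i-m_j)^2$, respectively [12]. For $b\bar b$, with $m_b^2/M^2$ neglected, the ratio of widths is $(\cos\alpha/\sin\beta)^2$. Dividing gives Eq. (8). ∎

As a check, Eq. (13) gives the $A^0$ chargino coupling, in units of the SU(2) coupling, as

$$\frac{m_W}{m_c}\,\frac{|P_c|(1+P_c\sin2\beta)}{1-P_c^2}.$$

For scenarios A–D of Ref. [5] this is 0.417, 0.472, 0.192 and 0.252. The values tabulated there are 0.417, 0.472, 0.192 and 0.251.

Two consequences bear directly on GUT physics.

- At large $\tan\beta$, $\rho\to1$ and $D_{12}\to-2m_1m_2/(M^2-m_1^2-m_2^2)$. For gaugino-like states this measures the sign of $M_1/M_2$. The summed ratio $v_{12}$ is proportional to $M^2-m_1^2-m_2^2$, and is blind to that sign at leading order in $\cot\beta$ and $m_Z/\mu$.
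- Pairs of unmixed sleptons come only from the $H^0$. Suppose that a class contains both these and one chargino or neutralino channel with ratio $R$. The slepton part of $v_f$ is then $v_f[(1+D_f)-R(1-D_f)]/2$. This separates two sources of $\ell^+\ell^-$ plus missing energy whose overlap is noted as a difficulty in Ref. [1].

We now invert Eq. (8). It can be rewritten as

$$\rho=\frac{1-kw}{1+w},\qquad w=\frac{P+\cot\beta}{P+\tan\beta}.\tag{14}$$

As $P$ runs from $-1$ to $1$, $w$ rises from $-\cot\beta$ to $\cot\beta$. Our range of $\alpha$ means that $0<k<\tan\beta$, so $\rho$ is positive and strictly decreasing on this interval.

We always have $|P_c|<1$. We also have $|P_{ij}|<1$ if $|m_i|,|m_j|<|\mu|$, because Eq. (12) then makes $P_{ij}$ a weighted mean of $m_i/\mu$ and $m_j/\mu$. For such channels there is no sign ambiguity in $\rho_f=\sqrt{R_f/K_f}$, and $w_f=(1-\rho_f)/(k+\rho_f)$ is measured.

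A field redefinition reverses the signs of $M_1$, $M_2$ and $\mu$ together. We use it to set $m_2>0$.

**Result 3.** *Suppose that $|m_1|<m_2<|\mu|$, as for the gaugino-like spectra of Ref. [1], and that $R_{11}$, $R_{12}$, $R_{22}$ and $R_c$ are measured. Then*

$$\mu\tan\beta=\frac{m_2(1-w_{22})-m_1(1-w_{11})}{w_{22}-w_{11}},\qquad \mu\cot\beta=\frac{m_2w_{11}(1-w_{22})-m_1w_{22}(1-w_{11})}{w_{22}-w_{11}}.\tag{15}$$

*For each sign of $m_1$, the parameters $M_1$, $M_2$, $\mu$ and $\tan\beta$ are unique. The ratio $R_{12}$ fixes that sign, except for at most one value of $M$ at given $M_1$, $M_2$, $\mu$, $\beta$ and $\alpha$.*

*Derivation.* With $P_{ii}=m_i/\mu$, Eq. (14) becomes

$$w_{ii}\,\mu\tan\beta-\mu\cot\beta=m_i(1-w_{ii}),\qquad i=1,2.$$

These equations are linear in $\mu\tan\beta$ and $\mu\cot\beta$. Since $m_1\ne m_2$ implies $w_{11}\ne w_{22}$, their unique solution is Eq. (15). The product and quotient of the two expressions give $\mu^2$ and $\tan^2\beta$, and their sign is that of $\mu$.

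The chargino channel next gives

$$P_c=\frac{w_c\tan\beta-\cot\beta}{1-w_c},\qquad M_2=\frac{m_c^2/P_c+m_W^2\sin2\beta}{\mu}.\tag{16}$$

The characteristic equation of the neutralino matrix,

$$(m-M_1)(m-M_2)(m^2-\mu^2)=m_Z^2(m+\mu\sin2\beta)(m-c_W^2M_1-s_W^2M_2),\tag{17}$$

is linear in $M_1$. If the coefficient of $M_1$ vanishes at an eigenvalue $m$, Eq. (17) reduces to $(m+\mu\sin2\beta)(m-M_2)=0$. Together with the vanishing coefficient and $m^2\ne\mu^2$, this forces $m=M_2$. That cannot hold for both $m_1$ and $m_2$, so at least one of them determines $M_1$.

Finally, let $K$ be the value of $K_{12}$ for $m_1>0$. The two signs of $m_1$ predict $R_{12}=K\rho_+^2$ and $R_{12}=\rho_-^2/K$. The positive numbers $\rho_\pm$ depend only on $w_{11}$, $w_{22}$, $k$ and the neutralino masses. The predictions agree only if $K=\rho_-/\rho_+$, and $K$ increases strictly with $M$. ∎

Equation (15) is poorly conditioned at large $\tan\beta$, where the $w_{ii}$ are small. If the efficiencies are known, a more precise route needs only the chargino channel, with $\tan\beta$ taken from the $H^\pm$ ratios of Refs. [1,3]. Equation (13) gives

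$$v_c=\frac{4m_W^4\sqrt{K_c}}{3m_b^2m_c^2\tan^2\beta}\left[\frac{P_c(1+P_c\sin2\beta)}{1-P_c^2}\right]^2\big(1+K_c\,\rho(P_c)^2\big).\tag{18}$$

Each of the two terms is a constant times the square of $p(a+cp)/(1-p^2)$, with $p=|P_c|$ and $a>|c|$. For the $H^0$ term this inequality follows from

$$\sin(\alpha+\beta)\pm\cos(\beta-\alpha)=(\sin\beta\pm\cos\beta)(\cos\alpha\pm\sin\alpha)>0.$$

The derivative of $p(a+cp)/(1-p^2)$ is $[a(1+p^2)+2cp]/(1-p^2)^2$, which is positive. Thus $v_c$ rises from zero to infinity on each branch, and the summed ratio always allows exactly one $P_c$ of each sign. Since $\rho$ is monotonic, $D_c$ selects between them. The two relations above Eq. (13) then give $M_2$ and $\mu$, taking $|\mu|>|M_2|$, and Eq. (17) gives $M_1$.

It remains to evolve to $M_U$. We use one-loop running and neglect the bottom and tau Yukawa couplings, as is appropriate for $\tan\beta\lesssim10$. The tree-level minimization conditions at the weak scale $Q$ are

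$$m_{H_d}^2=M^2\sin^2\beta-\mu^2-\tfrac12m_Z^2\cos2\beta,\qquad \delta\equiv m_{H_d}^2-m_{H_u}^2=-(M^2+m_Z^2)\cos2\beta.\tag{19}$$

The GUT-scale gaugino masses are $\bar M_a=M_a\alpha_U/\alpha_a(Q)$. If $\mathrm{Tr}(Ym^2)=0$, then for otherwise arbitrary squark, slepton and gluino masses

$$\bar m_{H_d}^2=m_{H_d}^2-\tfrac32(\bar M_2^2-M_2^2)-\tfrac1{22}(\bar M_1^2-M_1^2).\tag{20}$$

This is the GUT-scale Higgs soft mass that Ref. [1] suggested could be probed when scalar universality fails.

For universal soft terms we use the known solution of the evolution equations [13], rearranged as a completed square. Let $\ell=\ln(M_U^2/Q^2)$, with a prime denoting $d/d\ell$, and let $Y_t=y_t^2/16\pi^2$. Define

$$C=\frac1{4\pi}\left(\tfrac{13}{15}\alpha_1+3\alpha_2+\tfrac{16}3\alpha_3\right),\qquad E=\exp\int_0^\ell C,\qquad F=\int_0^\ell E,$$

$$\gamma=\ell C,\qquad \xi=\ell E/F,\qquad y=6Y_tF/E.$$

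All of these are known once $\tan\beta$ is known. Perturbativity of $y_t$ requires $y<1$.

**Result 4.** *Put $m_{1/2}=\bar M_2$ and $m_0^2=\bar m_{H_d}^2$. Universal boundary conditions reproduce the measured $M$, $M_1$, $M_2$, $\mu$ and $\tan\beta$ if and only if $\bar M_1=\bar M_2$, $m_0^2\ge0$ and*

$$W\equiv\frac{2\delta}{y}-3m_0^2-\big[\xi\gamma-(\xi-1)^2\big]m_{1/2}^2\ge0.\tag{21}$$

*The only solutions are then*

$$A_0=(\xi-1)\,m_{1/2}\pm\sqrt{W/(1-y)}.\tag{22}$$

*They have the same weak-scale soft masses and differ there only in the trilinear couplings.*

*Derivation.* Let $\Sigma=m_{H_u}^2+m_{Q_3}^2+m_{U_3}^2$, $u=A_0-m_{1/2}\gamma$ and $j=m_{1/2}^2(2\gamma+\ell^2C')$. Inserting the running gaugino masses, the one-loop equations [9] become

$$Y_t'=Y_t(C-6Y_t),\qquad A_t'=u'-6Y_tA_t,\qquad (\Sigma-j)'=-6Y_t(\Sigma+A_t^2)=-2\delta'.$$

The first gives $y'=6Y_t(1-y)$. Write $\langle x\rangle=F^{-1}\int_0^\ell Ex$, so that $(y\langle x\rangle)'=6Y_t(x-y\langle x\rangle)$. Differentiation then confirms the solution

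$$A_t=u-y\langle u\rangle,\qquad \Sigma-j=3m_0^2(1-y)-y\langle j+u^2\rangle+y^2\langle u\rangle^2.$$

Integration by parts gives $\langle\gamma\rangle=\xi-1$. The identity $(\ell^2E')'=(2\gamma+\ell^2C'+\gamma^2)E$ gives $\langle j+m_{1/2}^2\gamma^2\rangle=m_{1/2}^2\xi\gamma$. Since $2\delta=3m_0^2-(\Sigma-j)$, we obtain

$$\frac{2\delta}{y}=3m_0^2+\big[\xi\gamma-(\xi-1)^2\big]m_{1/2}^2+(1-y)\big[A_0-(\xi-1)m_{1/2}\big]^2.$$

This proves that the conditions are necessary and gives Eq. (22). They are also sufficient, because the GUT-scale $\mu$ and $B\mu$ are free and do not feed into these equations. The Yukawa contributions to $m_{Q_3}^2$ and $m_{U_3}^2$ are $-\delta/3$ and $-2\delta/3$, and the remaining soft masses do not involve $A_0$. The two roots therefore share all soft masses. ∎

The twofold ambiguity cannot be removed by tree-level Higgs pair data unless third-generation sfermions take part in the decays. Resolving it requires a quantity sensitive to stop mixing, such as $m_{h^0}$.

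To indicate the luminosity required, Table I applies Eq. (7) to the event numbers published in Ref. [1], using only the $b\bar b$ and $h^0h^0$ tags. For comparison, the chargino channel at these points has $K_c=0.27$, which gives $D_c\approx-0.6$ for $\rho\approx1$.

**Table I.** Statistical error on $D_{\rm SUSY}$, evaluated at $D_{\rm SUSY}=0$, in the dilaton (D), no-scale (NS) and heavy-scalar (HS) scenarios of Ref. [1]. The first three rows are from Table II of that paper, for an effective luminosity of $80\ {\rm fb}^{-1}$ at 1 TeV. The fourth follows from Eq. (2). The error is for twenty times that luminosity, or $8\ {\rm ab}^{-1}$ at 20% efficiency. The reference class includes the weighted $t\bar t$ events of Ref. [1] except in the third row, which is conservative.

| Tag, opposite decay | D⁻ | D⁺ | NS⁻ | NS⁺ | HS⁻ | HS⁺ |
|---|---|---|---|---|---|---|
| $b$, $b$ | 198 | 9.6 | 62.1 | 2.6 | 250 | 18.2 |
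| $b$, SUSY | 97.0 | 92.3 | 88.3 | 49.2 | 76.1 | 124.0 |
| $h^0h^0$, $b$ | 16.4 | 2.7 | 46.6 | 1.47 | 3.8 | 2.4 |
| $h^0h^0$, SUSY | 4.0 | 13.0 | 33.1 | 13.9 | 0.58 | 8.2 |
| $\delta D_{\rm SUSY}$ | 0.13 | 0.17 | 0.06 | 0.24 | 0.32 | 0.17 |

A second illustration is the SPS1a point of Ref. [4], where $\tan\beta=10$ and the 0.25 GeV splitting is smaller than either width. The quoted $b\bar b$ fractions are 0.64 for the $H^0$ and 0.40 for the $A^0$. Put all other decays into one class $X$. The event fractions for $bb$, $bX$ and $XX$ are then 0.256, 0.528 and 0.216, so $O_{XX}=0.79$ and $|D_X|=0.45$. For $n$ recorded pairs,

$$(\delta\ln O_{XX})^2=\frac1n\left(\frac1{0.256}+\frac4{0.528}+\frac1{0.216}\right),\qquad \delta D_X=\frac{3.5}{\sqrt n}.$$

The quoted cross section of 2.5 fb and the larger luminosity of Table I give $n=4000$ and $\delta D_X\approx0.06$. This estimate is idealized, since it assumes that $XX$ events are recorded as efficiently as the rest.

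## II. Discussion and Conclusions

Degeneracy of the $H^0$ and $A^0$ does not restrict pair production to summed branching fractions. Two tags with different $H^0/A^0$ content separate every class of decays, and Eq. (2) contains all the information that survives when the efficiencies are unknown. The method also checks itself. The matrix $1-O_{gf}$ must have rank at most one, and a class fed by a single channel must show the same $D_f$ in each of its cascade modes.

The separated ratios determine $\mu$ and $\tan\beta$ without higgsino production, gaugino mass unification or knowledge of the cascade decays. They also give the sign of $M_1/M_2$, to which the summed ratio is blind at leading order. The comparison of six scenarios is replaced by a test of the whole universal class, with explicit values of $m_{1/2}$, $m_0$ and $A_0$ whenever the test is passed.

The double-tag algebra is adapted from charm physics [8], and the evolution formulas are those of Ref. [13]. To our knowledge, the new elements are the $H^0/A^0$ separation in pair production, the general ratio formula of Eqs. (8)–(10), and its inversion.

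Several limitations remain.

- The separation needs high luminosity. Where the peaks can be resolved, an $s$-channel scan [5] is more precise. We do not claim a larger $\Delta\chi^2$ than Ref. [1] at its benchmark.
- The illustrations use old spectra because their rates are published; they are not offered as viable models today. Results 1 and 2 hold at any mass. For a heavy spectrum the important channels pair a gaugino with a higgsino. These have $P\to\pm1$, and for $k=1$ they give $R/K\to(1\mp\sin2\beta)/(1\pm\sin2\beta)$, provided the two higgsino states can be told apart.
- Results 2–4 are leading-order statements. A precision analysis needs loop corrections to the widths and to the minimization conditions. Close to a threshold it also needs the separate masses and finite widths.
- We have performed no simulation. Backgrounds, cross-feed between channels and correlations between the efficiencies of the two sides must be assessed in a detector study.

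## References

[1] J. F. Gunion and J. Kelly, hep-ph/9610421.

[2] J. F. Gunion and J. Kelly, hep-ph/9610495.

[3] J. L. Feng and T. Moroi, hep-ph/9612333; V. Barger, T. Han and J. Jiang, hep-ph/0006223; J. F. Gunion, T. Han, J. Jiang and A. Sopczak, hep-ph/0212151.

[4] K. Desch, T. Klimkovich, T. Kuhl and A. Raspereza, hep-ph/0406229.

[5] H. Fraas, F. Franke, G. Moortgat-Pick, F. von der Pahlen and A. Wagner, hep-ph/0303044.

[6] B. Grzadkowski, J. F. Gunion and J. Pliszka, Nucl. Phys. B583 (2000) 49; H. Fraas, F. von der Pahlen and C. Sachse, hep-ph/0407057; O. Kittel and F. von der Pahlen, hep-ph/0508267.

[7] J.-L. Kneur and G. Moultaka, Phys. Rev. D59 (1999) 015005; S. Y. Choi, J. Kalinowski, G. Moortgat-Pick and P. M. Zerwas, hep-ph/0108117; G. A. Blair, W. Porod and P. M. Zerwas, hep-ph/0210058; J.-L. Kneur and N. Sahoury, arXiv:0808.0144.

[8] M. Goldhaber and J. L. Rosner, Phys. Rev. D15 (1977) 1254; D. M. Asner and W. M. Sun, hep-ph/0507238; BESIII Collaboration, arXiv:2409.07197.

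[9] S. P. Martin, hep-ph/9709356.

[10] M. Krämer, J. H. Kühn, M. L. Stong and P. M. Zerwas, Z. Phys. C64 (1994) 21; B. Grzadkowski and J. F. Gunion, Phys. Lett. B350 (1995) 218.

[11] C. Cheung, L. J. Hall, D. Pinner and J. T. Ruderman, arXiv:1211.4873; P. Huang and C. E. M. Wagner, arXiv:1404.0392.

[12] J. F. Gunion and H. E. Haber, Nucl. Phys. B272 (1986) 1; B307 (1988) 445.

[13] L. E. Ibáñez, C. López and C. Muñoz, Nucl. Phys. B256 (1985) 218; M. Carena, M. Olechowski, S. Pokorski and C. E. M. Wagner, Nucl. Phys. B426 (1994) 269.
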